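# Random-order online facility location with arbitrary opening costs: ratio 13/4

Claude

*Autonomous unpublished manuscript*

## 1. Problem and results

An online algorithm knows a metric $d$, a finite set $\mathcal F$ of candidate facilities with opening costs $f_y>0$, and the number $n$ of requests. An adversary fixes $n$ requests, which arrive in uniformly random order. Requests at the same point are treated as distinct. On each arrival the algorithm may open facilities, and it must irrevocably connect the request to an open facility. It pays the opening costs plus the connection distances. It is $c$-competitive if $\mathbb E[\mathrm{ALG}]\le c\,\mathrm{OPT}$ on every instance. This is exactly the model of Peng and Tang [5].

**Previous results.** For arbitrary opening costs, Meyerson [4] obtained ratio $33$ without knowing $n$, and Peng and Tang [5] obtained a deterministic ratio $4.2674$. For equal costs on prescribed candidates, they obtained $3.2805$, improving the ratio $8$ of Li et al. [3]. They also proved a lower bound of $3$ for randomized algorithms in both settings. The ratios $3$ of Kaplan, Naori and Raz [2] and $2.42$ of Huang and Jiang [1] concern the easier model in which every point can be opened at the same cost. I know of no later improvement of the bounds in [5], although I could not search the literature.

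**Theorem 1.** *The following algorithms exist, each using $O(|\mathcal F|)$ operations per request:*

- *(a) a randomized $13/4$-competitive algorithm for arbitrary opening costs;*
- *(b) a deterministic $7/2$-competitive algorithm for arbitrary opening costs;*
- *(c) a randomized $3.05$-competitive algorithm for equal opening costs.*

| Setting | Previous [5] | This paper | Lower bound [5] |
|---|---|---|---|
| Arbitrary costs | 4.2674 | **3.25** | 3 |
| Arbitrary costs, deterministic | 4.2674 | **3.5** | 3 |
| Equal costs, prescribed candidates | 3.2805 | **3.05** | 3 |

The new bound for arbitrary costs is below the previous bound for equal costs. Whether ratio $3$ is attainable remains open.

**Ideas and credit.** Analysing each optimal cluster through an early opening goes back to [4, 2]. Time-dependent cutoffs come from [1]. Choosing the facility by a time-penalized distance comes from [5], and Lemma 3 below is a relative of their envelope decomposition. There are three new ingredients.

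1. The test for *whether* to open is separated from the choice of *what* to open. The test tolerates the factor $3$ in distance that the lower bound forces anyway.
2. Later openings in a cluster are paid for by the distance they save for the rest of the cluster.
3. The cost of a request is bounded by a linear functional of its cost–distance tradeoff curve, so only three elementary curves need checking.

## 2. The algorithm

Each request $v$ receives a time $X_v$ from one of two clocks.

- **Random clock.** Draw $n$ independent uniform numbers from $\mathbb T=(0,1]$ in advance, and give the $i$th smallest to the $i$th arrival. The $X_v$ are then independent and uniform. Put $\varepsilon=0$.
- **Rank clock.** The $i$th arrival gets time $i/n$. Put $\mathbb T=\{1/n,\dots,1\}$ and $\varepsilon=1/n$.

Let $\mu$ be the uniform distribution on $\mathbb T$, so that $\mu((0,t])=t$ for $t\in\mathbb T$. Null events are ignored throughout.

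The algorithm has parameters $\eta$ and $\gamma$, and we put $c=3+\eta$.

| Part | Clock | $\eta$ | $\gamma$ | $c$ |
|---|---|---|---|---|
| (a) | random | $1/4$ | $3$ | $13/4$ |
| (b) | rank | $1/2$ | $3$ | $7/2$ |
| (c) | random | $1/20$ | $61/21$ | $3.05$ |

For $t\ge0$ define
$$
H_v(t)=\min_{y\in\mathcal F}\{\eta\, d(v,y)+tf_y\},\qquad
B_v(t)=\min_{y\in\mathcal F}\{c\,d(v,y)+\gamma tf_y\}-H_v(t).
$$
Let $y_v(t)$ be a cheapest minimizer in $H_v(t)$, with remaining ties broken in a fixed way. Put $a_v(t)=d(v,y_v(t))$.

> **Rule.** Suppose $v$ arrives at time $t$ and $O$ is the set of open facilities. If $d(v,O)>B_v(t-\varepsilon)$, then $v$ *fires*: it opens $y_v(t)$. In either case, connect $v$ to a nearest open facility.

The first request fires because $d(v,\varnothing)=\infty$. We charge a firing request the cost of its facility even if that facility is already open.

Primes on functions denote right derivatives. The function $H_v$ is nonnegative, increasing, concave and piecewise linear, with $H_v'(t)=f_{y_v(t)}$. Hence $a_v(t)=(H_v(t)-tH'_v(t))/\eta$ is nondecreasing. With $\kappa=\gamma\eta/c<1$,
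$$
B_v(t)=(c/\eta)H_v(\kappa t)-H_v(t).
$$
So $B_v$ is continuous, and it is increasing because $B_v'(t)=\gamma H_v'(\kappa t)-H_v'(t)>0$.

## 3. Reduction to a single request

Fix a facility $o$ of an optimal solution and the set $C$ of requests it serves. The algorithm is invariant under scaling all distances and costs, so assume $f_o=1$. Put $r_v=d(v,o)$. Let $\mathrm{ALG}(C)$ be the total opening and connection cost charged to $C$. Summing over clusters, it suffices to prove
$$
\mathbb E[\mathrm{ALG}(C)]\le c+c\sum_{v\in C}r_v. \tag{1}
$$

For $v\in C$ define
$$
S_v=H_v-\eta r_v,\qquad A_v=a_v-r_v,\qquad G_v=B_v-3r_v .
$$
We drop the subscript when $v$ is fixed. Both $A$ and $G$ depend linearly on $S$:
$$
A(t)=\frac{S(t)-tS'(t)}{\eta},\qquad G(t)=\frac c\eta S(\kappa t)-S(t). \tag{2}
$$
Taking $y=o$ in the two minima gives
$$
S(t)\le t,\qquad A(t)\le t/\eta,\qquad S(t)+G(t)\le\gamma t. \tag{3}
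$$
For $t\in\mathbb T$ we also have
$$
\int_{(0,t]}A\,d\mu\le(\gamma-1)t^2. \tag{4}
$$
In (a), the integral is at most $\int_0^t4s\,ds$. In (b), the integrand is at most $2t$. In (c), $y_v(s)$ is a nearest candidate, so $A\le0$.

### The run without $v$

Let $\mathcal R_v$ be the run of the algorithm on all requests other than $v$. Under the random clock they keep their times. Under the rank clock they keep their relative order and get times $1/n,\dots,(n-1)/n$. In both cases $X_v$ has law $\mu$ and is independent of $\mathcal R_v$, and the real run agrees with $\mathcal R_v$ strictly before $X_v$.

Let $D_v(t)$ be the distance from $v$ to the facilities opened strictly before time $t$ in $\mathcal R_v$. Call $v$ *active* at $t\in\mathbb T$ if $D_v(t)>B_v(t-\varepsilon)$. Since $D_v$ is nonincreasing and $B_v$ is increasing, the active times form a nonempty initial segment of $\mathbb T$. Let $\tau_v$ be its supremum. Then $v$ fires exactly when $X_v\le\tau_v$, and
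$$
D_v(t)\ge B_v(\tau_v-\varepsilon)\ \text{ for active }t,\qquad
D_v(t)\le B_v(\tau_v)\ \text{ for }t>\tau_v. \tag{5}
$$
For the rank clock, (5) follows from the definition at $\tau_v$ and $\tau_v+\varepsilon$. For the random clock, it follows from continuity of $B_v$.

Let $\sigma_v$ be the first time a member of $C\setminus\{v\}$ fires in $\mathcal R_v$, or $\infty$ if none does. Let $E_v$ be the event that $\sigma_v<\infty$ and $v$ is active at $\sigma_v$. Then $\min\{\sigma_v,\tau_v\}$ equals $\sigma_v$ on $E_v$, and equals $\tau_v$ otherwise.

### Anchor and followers

In the real run, the *anchor* is the first member of $C$ to fire, if there is one. A *follower* is a member of $C$ that arrives after the anchor and would have fired had it arrived in the anchor's place. Thus:

- $v$ is the anchor exactly when $X_v\le\min\{\sigma_v,\tau_v\}$;
- $v$ is a follower exactly when $E_v$ holds and $X_v>\sigma_v$.

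In the second case, the set of followers is determined by $\mathcal R_v$ up to and including time $\sigma_v$. On $E_v$, denote this set by $\mathcal N_v$, noting that $v\in\mathcal N_v$. Put
$$
N_v=|\mathcal N_v|,\qquad \Delta_v=\frac{1-\sigma_v}{N_v},\qquad\text{so that}\qquad \frac1{N_v}\le\Delta_v+\sigma_v. \tag{6}
$$
There is at most one anchor, and the weights $1/N_v$ of the followers sum to at most $1$. Therefore
$$
\sum_{v\in C}\mathbb E\min\{\sigma_v,\tau_v\}\le1,\qquad
\sum_{v\in C}\mathbb E[\mathbf 1_{E_v}\Delta_v]\le1. \tag{7}
$$

**Swap symmetry.** Exchanging the times of $p$ and $v$ is a measure-preserving bijection from the event "$p$ is the anchor and $v$ is a follower" to the event "$v$ is the anchor and $p$ is a follower". It does not change the history before the anchor's time. It therefore preserves both that time and the number of followers.

**Proposition 2.** *Fix $\omega>0$. On $E_v$, dropping subscripts, let $I=(\sigma,\ \min\{\tau,\ \sigma+\omega\Delta+\varepsilon\}]$ and*
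$$
W_v=A(\sigma)+S(\tau)-\frac N{1+\omega}\int_I\bigl(G(\tau-\varepsilon)-A(t)\bigr)^+\mu(dt).
$$
*Then*
$$
\mathbb E[\mathrm{ALG}(C)]\le c\sum_{v\in C}r_v+\gamma+\sum_{v\in C}\mathbb E\bigl[\mathbf 1_{E_v}(W_v-\gamma\sigma_v)\bigr]. \tag{8}
$$

**Proof.**

*Step 1: the followers' connection costs.* Put $b_v(t)=r_v+a_v(t)$, which bounds $d(o,y_v(t))$. On $E_v$, for $t>\sigma_v$, define
$$
\psi_v(t)=\bigl(D_v(t)-2r_v-a_v(t)\bigr)^+\,\mathbf 1[v\text{ is active at }t].
$$
This function is finite and nonincreasing.

Suppose the anchor $p$ arrives at time $\sigma$, and let $q$ be the first follower. From time $\sigma$ on, some open facility is within $b_p(\sigma)$ of $o$. Hence $D_q(X_q)\le r_q+b_p(\sigma)$. If $\psi_q(X_q)>0$, then $q$ fires, and the distance from its facility to $o$ is at most
$$
b_q(X_q)=D_q(X_q)-r_q-\psi_q(X_q)\le b_p(\sigma)-\psi_q(X_q).
$$
So in all cases every follower $v$, including $q$, pays connection cost at most $r_v+b_p(\sigma)-\psi_q(X_q)$.

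Let $K_v=N_v\psi_v(X_v)$ if $v$ is the first follower, and $K_v=0$ otherwise. The followers' total connection cost is at most
$$
\sum_{v\text{ follower}}\bigl(r_v+b_p(\sigma)\bigr)-\sum_{v\in C}K_v .
$$
By swap symmetry, replacing $b_p(\sigma)$ by $b_v(\sigma)$ leaves the expectation unchanged. We may therefore charge each follower $3r_v+A_v(\sigma_v)$ for its connection and subtract the credits $K_v$.

*Step 2: the charge to $v$, before credits.* Condition on $\mathcal R_v$. Since $H'$ is nonincreasing, the expected opening cost of $v$ is
$$
\int_{(0,\tau]}H'\,d\mu\le H(\tau)-H(0)\le\eta r+S(\tau).
$$

On $E_v$, the request $v$ is either a follower or the anchor. As the anchor, it pays connection cost at most $a(X_v)\le a(\sigma)\le 3r+A(\sigma)$. Its expected total charge is thus at most $cr+A(\sigma)+S(\tau)$.

Off $E_v$, it is never a follower. It pays connection cost at most $a(X_v)$ if it fires, and at most $B(\tau)$ otherwise, by (5). By (3) and (4), its expected total charge minus $cr$ is at most
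$$
S(\tau)+(\gamma-1)\tau^2+(1-\tau)G(\tau)
=\tau\bigl(S(\tau)+(\gamma-1)\tau\bigr)+(1-\tau)\bigl(S(\tau)+G(\tau)\bigr)\le\gamma\tau .
$$

*Step 3: the credit.* Condition on $\mathcal R_v$ up to and including time $\sigma$, and assume that $E_v$ holds. Condition also on the times (random clock) or the relative order (rank clock) of all requests outside $\mathcal N_v$. All expectations in this step are conditional.

Let $\rho$ be the first arrival time of a member of $\mathcal N_v\setminus\{v\}$ in $\mathcal R_v$. If $N=1$, put $\rho=\infty$ and $\psi(\rho)=0$. The request $v$ is the first follower exactly when $\sigma<X_v\le\rho$, so
$$
\mathbb EK_v=N\,\mathbb E\int_{(\sigma,\rho]}\psi\,d\mu. \tag{9}
$$

For $t\le\rho$, the value $\psi(t)$ is given by a function fixed by the conditioning, because no follower has arrived before $t$. Given also $X_v>\sigma$, the times of the $N$ followers are exchangeable. The identity of the first follower is then uniform and independent of its time $\min\{X_v,\rho\}$. Consequently,
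$$
\mathbb EK_v=(1-\sigma)\,\mathbb E\bigl[\psi(\min\{X_v,\rho\})\mid X_v>\sigma\bigr]\ge(1-\sigma)\,\mathbb E\psi(\rho). \tag{10}
$$

Since $\rho\ge\sigma+\varepsilon$, the part of $I$ after $\rho$ has measure at most $\omega\Delta$. Hence
$$
\int_I\psi\,d\mu\le\int_{(\sigma,\rho]}\psi\,d\mu+\omega\Delta\,\psi(\rho).
$$
Multiplying by $N$ and using (9) and (10) gives $N\,\mathbb E\int_I\psi\,d\mu\le(1+\omega)\mathbb EK_v$. By (5), $\psi(t)\ge(G(\tau-\varepsilon)-A(t))^+$ for $\mu$-almost every $t\in I$.

The three steps together give
$$
\mathbb E[\mathrm{ALG}(C)]\le\sum_{v\in C}\Bigl(cr_v+\mathbb E\bigl[(1-\mathbf 1_{E_v})\gamma\tau_v+\mathbf 1_{E_v}W_v\bigr]\Bigr).
$$
The first inequality of (7) now yields (8). ∎

## 4. Three elementary curves

Define $U_u(t)=\min\{t,u\}$ for $u\in[0,\infty]$, and $V_u(t)=-(u-t)^+$ for $u\in(0,\infty)$.

**Lemma 3.** *Each $S_v$ is the sum of a finite convex combination of functions $U_u$, a finite nonnegative combination of functions $V_u$, and a nonpositive constant.*

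**Proof.** Write $S'=\min\{S',1\}+(S'-1)^+$. The first term is a nonincreasing step function with values in $[0,1]$. It is therefore a convex combination of functions $\mathbf 1[t<u]=U_u'(t)$.

Since $S(t)\le t$, there is a smallest $t_0\ge0$ with $S'(t_0)\le1$. The second term is a nonnegative combination of functions $\mathbf 1[t<u]=V_u'(t)$ with $u\le t_0$.

Integrating gives the decomposition up to a constant. At $t_0$ the $V$-terms vanish and the $U$-terms sum to $t_0$. The constant is therefore $S(t_0)-t_0\le0$. ∎

The linear maps (2) act on these curves as follows, with $A=0$ for $U_\infty$.

| $S$ | $A(t)$ | $G(t)$ |
|---|---|---|
| $-1$ | $-1/\eta$ | $-3/\eta$ |
| $U_u$ | $(u/\eta)\mathbf 1[t\ge u]$ | $\min\{\gamma t,\ cu/\eta\}-\min\{t,u\}$ |
| $V_u$ | $-(u/\eta)\mathbf 1[t<u]$ | $(u-t)^+-(cu/\eta-\gamma t)^+$ |

We will also use the elementary inequality
$$
\frac1{1-2\nu}\ge\max\{1+2\nu,\ 8\nu\}\qquad(0\le\nu<\tfrac12). \tag{11}
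$$

## 5. Proof of Theorem 1(a)

Here $\varepsilon=0$, $1/\eta=4$, $\gamma=3$ and $c/\eta=13$. Take $\omega=1$. Fix $v$ and an outcome in $E_v$, and put
$$
\ell=\frac1N,\qquad \theta=\frac{5\sigma}3+\frac\ell4,\qquad
\nu=\frac12\Bigl(1-\frac\theta\tau\Bigr)^+,\qquad w=\sigma+2\nu\ell .
$$
If $\nu>0$, then
$$
3\tau=\frac{5\sigma+3\ell/4}{1-2\nu}. \tag{12}
$$
In that case (11) gives $w\le\tau$. Also $1-2\nu=\theta/\tau\ge\sigma$, which gives $w\le\sigma+\Delta$. So $(\sigma,w]\subseteq I$, and this is trivial when $\nu=0$. Therefore
$$
W_v\le J(S):=A(\sigma)+S(\tau)-\nu G(\tau)+\frac1{2\ell}\int_\sigma^wA(t)\,dt .
$$
With $\sigma,\tau,\ell$ held fixed, $J$ is linear in $S$. We bound it on the elementary curves. First, $J(-1)=-5+8\nu<0$.

### The curves $U_u$

We claim that
$$
J(U_u)\le P_u(\sigma)+\frac\Delta4,\qquad
P_u(s)=\begin{cases}\min\{5s/3,\ u\}+s/4,&s<u,\\ 5u,&s\ge u.\end{cases} \tag{13}
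$$
When $u>\sigma$, it suffices by (6) to show $J\le\min\{5\sigma/3,u\}+\ell/4$.

*Case $u\le\sigma$.* Here $J=5u+\nu(5u-\min\{3\tau,13u\})$. This is at most $5u$, because $\nu>0$ implies $3\tau\ge5\sigma\ge5u$.

*Case $u>\sigma$ and $u\ge w$.* The $A$-terms vanish, and $G(\tau)\ge2\min\{\tau,u\}$. Thus
$$
J\le(1-2\nu)\min\{\tau,u\}\le\min\{\theta,u\}.
$$

*Case $\sigma<u<w$.* Write $u=\sigma+2x\ell$ with $0<x<\nu$. Then
$$
J=u(1+5\nu-4x)-\nu\min\{3\tau,13u\}.
$$
We show that $J\le\sigma+\ell/4$. If the minimum is $13u$, then $J\le u(1-12x)\le\sigma+\ell/24$.

Otherwise, substitute (12) and $u=\sigma+2x\ell$. The coefficient of $\sigma$ is
$$
1+5\nu-4x-\frac{5\nu}{1-2\nu}\le1 .
$$
By AM–GM, $(4x)(2-4\nu)(1+4\nu-4x)\le1$, since the three factors are positive and sum to $3$. Hence
$$
2x(1+5\nu-4x)\le2x(1+\nu)(1+4\nu-4x)\le\frac{1+\nu}{4(1-2\nu)}.
$$
The coefficient of $\ell$ is therefore at most $\frac{1+\nu}{4(1-2\nu)}-\frac{3\nu}{4(1-2\nu)}=\frac14$. This proves (13).

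### The curves $V_u$

We claim that
$$
J(V_u)\le Q_u(\sigma),\qquad
Q_u(s)=\begin{cases}-u,&s<u,\\ \bigl((13u-5s)^+\bigr)^2/(40u),&s\ge u.\end{cases} \tag{14}
$$

*Case $u\le\sigma$.* Here $J=\nu(13u-3\tau)^+$. If $\nu>0$, then (11) and (12) give $3\tau\ge5\sigma+10\nu u$. Thus
$$
J\le\bigl(\nu(13u-5\sigma)-10u\nu^2\bigr)^+\le Q_u(\sigma).
$$

*Case $u>\sigma$ and $u\ge w$.* Using $(13u-3\tau)^+\le10u+3(u-\tau)^+$ and $\nu\le\frac12$,
$$
J=-4u-4\nu u-(1+\nu)(u-\tau)^++\nu(13u-3\tau)^+\le-4u+6\nu u\le-u .
$$

*Case $\sigma<u<w$.* With $u=\sigma+2x\ell$, we have $J=-4u-4xu+\nu(13u-3\tau)^+$. Put $z=13\nu-3$. To get $J\le-u$, it suffices to show
$$
u(z-4x)\le3\nu\tau .
$$
This is clear if $z\le0$. Otherwise $\nu>3/13$, $z\le7\nu$, and $z(1-2\nu)\le49/104<1/2$. It follows that
$$
z-4x\le\frac{5\nu}{1-2\nu},\qquad
2x(z-4x)\le\frac{z^2}8\le\frac{7\nu}{16(1-2\nu)}\le\frac{3\nu}{4(1-2\nu)}.
$$
Multiply these by $\sigma$ and $\ell$ respectively, add, and use (12). This proves (14).

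### Averaging over $\sigma$

For every $T\ge0$,
$$
\int_0^T(P_u(s)-3s)\,ds\le0,\qquad \int_0^TQ_u(s)\,ds\le0. \tag{15}
$$
The first integrand is nonpositive on $[0,u)$, which settles $u=\infty$. For finite $u$, its integral over $[0,u)$ is $(\frac7{10}+\frac18-\frac32)u^2=-\frac{27}{40}u^2$, while its positive part has integral $\frac23u^2\le\frac{27}{40}u^2$. The second integrand is negative on $[0,u)$ with integral $-u^2$, and nonnegative afterwards with integral $\frac{64}{75}u^2$.

Combine (13)–(15) using the coefficients of Lemma 3. This gives a nonrandom function $L_v$ such that, on $E_v$,
$$
W_v-3\sigma_v\le L_v(\sigma_v)+\Delta_v/4,\qquad\text{and}\qquad\int_0^TL_v(s)\,ds\le0\ \text{ for all }T\ge0. \tag{16}
$$

We now show that $\mathbb E[\mathbf 1_{E_v}L_v(\sigma_v)]\le0$. Fix the times of the requests outside $C$, and run the algorithm on those requests alone. For $p\in C$, let $t_p$ be the supremum of the times in $(0,1]$ at which $p$ would fire if inserted into this run.

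Under the random clock, a request that does not fire has no effect on the open set. So $\sigma_v$ is the least $X_p$ with $p\in C\setminus\{v\}$ and $X_p<t_p$, and $E_v=\{\sigma_v<t_v\}$. The law of $\sigma_v$ restricted to $E_v$ therefore has density
$$
\mathbf 1[s<t_v]\sum_{p\in C\setminus\{v\}}\mathbf 1[s<t_p]\prod_{q\in C\setminus\{v,p\}}\bigl(1-\min\{s,t_q\}\bigr).
$$
This density is nonincreasing in $s$, so it is a nonnegative mixture of indicators of intervals $[0,T]$. By (16), $\mathbb E[\mathbf 1_{E_v}L_v(\sigma_v)]\le0$.

Now (8), (16) and (7) give
$$
\mathbb E[\mathrm{ALG}(C)]\le\frac{13}4\sum_{v\in C}r_v+3+\frac14,
$$
which is (1). ∎

## 6. Proof of Theorem 1(b)

Here $\varepsilon=1/n$, $1/\eta=2$, $\gamma=3$ and $c/\eta=7$. Take $\omega=1$. We show that on $E_v$,
$$
W_v\le3\sigma+\Delta/2. \tag{17}
$$
Then (7) and (8) give (1) with $c=7/2$.

**Suppose $\tau\le3\sigma+\Delta/2$.** Use $W_v\le A(\sigma)+S(\tau)$. This linear functional is nonpositive on $-1$ and on every $V_u$. On $U_u$ it equals $3u\le3\sigma$ if $u\le\sigma$, and it is at most $\tau$ otherwise. Lemma 3 gives (17).

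**Suppose $\tau>3\sigma+\Delta/2$.** Put $\bar\tau=\tau-\varepsilon$. Since $\sigma$ and $\tau$ are positive multiples of $\varepsilon$, we have $\bar\tau\ge3\sigma$ and $\varepsilon\le\sigma$. Define $\nu\in(0,\frac12)$ by
$$
(1-2\nu)\bar\tau=3\sigma-\varepsilon+\Delta/2 .
$$
The right side is at least $2\sigma+\Delta/2$. In particular $2\nu\le1-\sigma$.

Let $w$ be the least multiple of $\varepsilon$ with $w\ge\sigma+2\nu/N$. By (6) and (11),
$$
w\le(2+2\nu)\sigma+2\nu\Delta,\qquad \bar\tau\ge(2+4\nu)\sigma+4\nu\Delta. \tag{18}
$$
Thus $w\le\bar\tau$. Also $w\le\sigma+\Delta+\varepsilon$, so $(\sigma,w]\subseteq I$. Since $\frac N2\mu((\sigma,w])\ge\nu$ and $A$ is nondecreasing,
$$
W_v\le J(S):=A(\sigma)+S(\tau)+\nu\bigl(A(w)-G(\bar\tau)\bigr).
$$
Again $J$ is linear in $S$, and $J(-1)=-3+4\nu<0$.

*The curves $V_u$.* If $u\le\sigma$, every term vanishes because $3\bar\tau\ge9u$. If $u>\sigma$, then $A(w)-G(\bar\tau)\le4u$. Indeed, this difference is at most $(7u-3\bar\tau)^+$ when $u\le\bar\tau$, and it equals $4u-2\bar\tau$ when $u>\bar\tau$. Hence $J\le-2u+4\nu u\le0$.

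*The curves $U_u$.* There are three cases.

- If $u\le\sigma$, then $J=3u-4\nu u\le3\sigma$.
- If $u>w$, the $A$-terms vanish, and $J\le\varepsilon+(1-2\nu)\min\{\bar\tau,u\}\le3\sigma+\Delta/2$.
- If $\sigma<u\le w$, then $J=\max\{(1-4\nu)u,\ (1+3\nu)u-3\nu\bar\tau\}$. By (18), the first entry is at most $3\sigma+\Delta/8$. The second is at most
$$
(2+2\nu-6\nu^2)\sigma+(2\nu-6\nu^2)\Delta\le3\sigma+\Delta/6 .
$$

Lemma 3 gives (17). ∎

## 7. Proof of Theorem 1(c)

After scaling, all opening costs equal $1$. Put $\beta=\gamma-1=40/21=2/(1+\eta)$. Now $a_v=d(v,\mathcal F)$ and $b_v=r_v+a_v$ do not depend on time. The rule opens a nearest candidate when $d(v,O)>3a_v+\beta t$.

With $e=r_v-a_v\ge0$, we have
$$
S(t)=t-\eta e,\qquad A(t)=-e,\qquad G(t)=\beta t-3e .
$$
Put $x=(\tau-(1+\eta)e)^+\le\tau\le1$, so that $(G(\tau)-A)^+=\beta x$. Take $\omega=1/(\beta-1)$. On $E_v$,
$$
W_v\le x\cdot\max\{1-(\beta-1)N(\tau-\sigma),\ \sigma\}
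\le\sigma+\frac1{4(\beta-1)N}
\le\gamma\sigma+\frac{\Delta}{4(\beta-1)}.
$$
The second inequality uses $x\le\sigma+(\tau-\sigma)$ and maximizes a quadratic in $\tau-\sigma$. The third uses (6).

Let $p$ be the request that fires at time $\sigma$ in $\mathcal R_v$. If $b_p\le b_v$, then in fact $W_v\le\sigma$. This is clear when $\tau=\sigma$. When $\tau>\sigma$, apply (5) at an active time after $\sigma$ to get
$$
3a_v+\beta\tau\le r_v+b_p\le2r_v+a_v,
$$
which forces $x=0$.

So the $\Delta$-term is needed only when $b_v<b_p$. By swap symmetry,
$$
\sum_{v\in C}\mathbb E\bigl[\mathbf 1_{E_v}\Delta_v\mathbf 1[b_v<b_p]\bigr]
=\mathbb E\sum_{v\text{ follower}}\frac{\mathbf 1[b_v<b_{\rm anchor}]}{N_v}\le\frac12 .
$$
Inequality (8) now gives (1), because
$$
\gamma+\frac1{8(\beta-1)}=\frac{61}{21}+\frac{21}{152}<3.05=c. \qquad∎
$$
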